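\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Enum}{\textsc{Enum}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Optimal Deterministic Cache-Oblivious Algorithms for\\ Subgraph Enumeration and Joins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Listing the copies of a fixed pattern in a graph with $E$ edges requires $\Omega(E^{\rho}/(M^{\rho-1}B))$ cache-line transfers in the worst case, where $\rho$ is the fractional edge cover number of the pattern, $M$ is the cache size and $B$ is the line size. The algorithm known to match this bound for all patterns is randomized and must know $M$ and $B$. Even for triangles, the known optimal algorithms are randomized or cache-aware, and Pagh and Silvestri conjectured in 2014 that both restrictions can be removed at once.

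In this paper, we match the lower bound for every pattern with an algorithm that is deterministic and cache-oblivious. It uses $O(E^\rho)$ work and linear space, and needs no tall-cache assumption. Our approach is to view the problem as a sparse version of the $k$-d grids of Blelloch and Gu. We show that, after a constant number of values are set aside, a sparse grid can be divided as evenly as a dense one. We then cut different dimensions at different rates, so that the values set aside add only a constant factor to the cost. The same framework gives optimal algorithms for all joins of binary relations and all Loomis--Whitney joins.
\end{abstract}

\section{Introduction}

In the \emph{ideal-cache model}~\cite{FLPR}, a processor works on a cache of $M$ words, and data move to and from an unbounded memory in lines of $B$ words. The number of lines moved is the \emph{cache complexity}, or I/O cost. A \emph{cache-oblivious} algorithm does not use the values of $M$ and $B$, so a single analysis covers every level of a memory hierarchy. For dense computations such as matrix multiplication, optimal cache-oblivious algorithms come from a simple rule: halve the index ranges and recurse. For sparse inputs the rule breaks down, since halving the ranges need not divide the data.

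\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{lcl}
\toprule
\textbf{Problem} & \textbf{Cache complexity} & \textbf{Best previous algorithms}\\
\midrule
Triangles & $\displaystyle\Theta\Big(\frac{N^{3/2}}{\sqrt M B}\Big)$ & randomized~\cite{PS}, or cache-aware~\cite{HQT}\\
Any pattern & $\displaystyle\Theta\Big(\frac{N^{\rho}}{M^{\rho-1}B}\Big)$ & randomized and cache-aware~\cite{DT}\\
Loomis--Whitney joins, $k\ge4$ & $\displaystyle\Theta\Big(\frac{N^{k/(k-1)}}{M^{1/(k-1)}B}\Big)$ & cache-aware, extra logarithmic factor~\cite{HQT}\\
\bottomrule
\end{tabular}
\caption{Optimal bounds attained in this paper, all by deterministic cache-oblivious algorithms. Here $N\ge M$ is the number of edges, or of tuples per relation.}\label{tab}
\end{table}

A basic sparse computation is \emph{subgraph enumeration}: report every copy of a constant-size pattern $H$ in a graph with $E$ edges. It is a special case of the natural join in databases. Its worst-case cache complexity is $\Omega(E^\rho/(M^{\rho-1}B))$, where $\rho$ is the fractional edge cover number of $H$. For triangles, Pagh and Silvestri~\cite{PS} matched this bound in expectation with a cache-oblivious algorithm, and conjectured that it can be derandomized. Hu, Qiao and Tao~\cite{HQT} matched it deterministically, using the values of $M$ and $B$. For general patterns it took another decade to reach the bound, and the algorithm of Deng and Tao~\cite{DT} that does so is both randomized and cache-aware. Is the bound attainable for every pattern without randomness? Is it attainable without knowing the cache? To our knowledge both questions are open, and their combination is open even for triangles.

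In this paper, we answer both questions with one algorithm. We start from an idea of Blelloch and Gu~\cite{BG}, who studied dynamic programming and dense linear algebra. They describe a computation as a \emph{$k$-d grid} whose arrays are projections of the grid. The cost is then determined by which entries a cell needs, and an optimal recursion may have to cut some dimensions sooner than others. We apply this view to grids whose arrays are sparse. Each vertex of the pattern is a dimension, and each edge of the pattern is an array.

Our first contribution is a deterministic way to cut a sparse grid. We set aside $O(1)$ \emph{exceptional} values in each dimension and split the remaining values in two. Every two-dimensional array then falls into four blocks, each holding at most a quarter of its entries. There is no error term, so no imbalance accumulates over the recursion. The cut is found by a constant number of sorts and scans.

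Our second contribution is a way to pay for the exceptional values. Fixing some dimensions to such values leaves a grid of lower dimension, which can be as expensive as the original one. Since this can happen on every level of the recursion, a direct analysis loses logarithmic factors. We avoid the loss by an unbalanced rule. A dimension that still meets a two-dimensional array is halved on every level. Any other dimension is cut into as many as four parts, but only if it is long for the current level. A potential function shows that the resulting recursion has asymptotically no more subproblems of each size than the lower bound forces.

The bounds are summarized in Table~\ref{tab}. In particular, the new results are the following.
\begin{itemize}
\item We enumerate the copies of any fixed pattern, and evaluate any join of binary relations with $\rho>1$, with optimal cache complexity, optimal worst-case work and linear space (Theorem~\ref{thm:main} and Corollary~\ref{cor:subgraph}). The algorithm is deterministic and cache-oblivious. The case of triangles gives the algorithm conjectured in~\cite{PS}.
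\item We obtain the optimal bound for Loomis--Whitney joins in every dimension (Corollary~\ref{cor:lw}). Thus a sparse $k$-d grid costs no more than a dense one whose arrays have the same number of entries.
\item For joins of arbitrary arity, we give a deterministic cache-oblivious counterpart of the recent parallel algorithm of Frisk, Fan and Koutris~\cite{FFK} (Theorem~\ref{thm:general}). This bound can contain logarithmic factors, and we do not claim that it is optimal in general.
\end{itemize}

\section{Preliminaries and Related Work}\label{sec:prelim}

\paragraph{Ideal-cache model.}
We assume optimal cache replacement. A word has $\Omega(\log N)$ bits, where $N$ is the input size, and an input value occupies $O(1)$ words. The pattern or query is fixed, and all hidden constants may depend on it. We require only that $M/B$ is at least a sufficiently large constant.

We use two cache-oblivious primitives. A \emph{scan} moves through a constant number of sequential streams of total length $n$, and costs $O(1+n/B)$ transfers. A \emph{sort} is the ordinary two-way mergesort. It takes $O(n\log n)$ work and $O(n)$ space. For $n\ge M$ it costs $O((n/B)\log(2n/M))$ transfers, since only $O(\log(2n/M))$ levels of its recursion exceed the cache.

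\paragraph{Problem definitions.}
Let $H=(X,\cE)$ be a hypergraph on $k$ vertices, each lying in some edge. A \emph{join} with shape $H$ takes a set $R_e$ of tuples for each $e\in\cE$, where a tuple assigns a value to each vertex of $e$. It asks for all assignments to $X$ whose restriction to each $e$ lies in $R_e$. In \emph{subgraph enumeration}, $H$ is a simple graph, and we are asked for all subgraphs of an input graph that are isomorphic to $H$.

We follow the usual conventions for these problems~\cite{PS,HQT,DST}. Each result is \emph{emitted} exactly once, at a time when all its tuples or edges are in the cache. It need not be written to memory. Tuples and edges are indivisible, and each takes at least one word.

\paragraph{Fractional edge covers.}
A fractional edge cover gives nonnegative weights to the edges of $H$ so that each vertex lies in edges of total weight at least one. The minimum total weight is $\rho=\rho(H)$. We use two known facts.

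\begin{fact}[\cite{Alon,AGM}]\label{fact:agm}
A join whose relations have at most $N$ tuples each has at most $N^\rho$ results, and some such join has $\Omega(N^\rho)$ results. If $H$ is a graph, the maximum number of copies of $H$ in a graph with $E$ edges is $\Theta(E^\rho)$.
\end{fact}

\begin{fact}[see \cite{Schrijver,NPRR}]\label{fact:dec}
A graph $H$ without isolated vertices has vertex-disjoint subgraphs $C$ that together contain all its vertices, each a star or an odd cycle, such that $\rho(H)=\sum_C\rho_C$. Here $\rho_C=\ell$ for a star with $\ell\ge1$ edges, and $\rho_C=\ell/2$ for a cycle of length $\ell$.
\end{fact}

\paragraph{Algorithms for subgraphs and joins.}
In internal memory, every join can be evaluated in about $N^\rho$ time~\cite{NPRR}. In external memory, Pagh and Silvestri~\cite{PS} gave the randomized triangle algorithm mentioned above, and a deterministic cache-aware one for caches of size polynomial in $E$. Hu, Qiao and Tao~\cite{HQT} removed that condition and also treated Loomis--Whitney joins. For general patterns, Silvestri~\cite{Sil} gave a deterministic algorithm whose exponent can exceed $\rho$, and a randomized one for graphs of restricted degree. Deng, Silvestri and Tao~\cite{DST} came within a logarithmic factor of the lower bound, and Deng and Tao~\cite{DT} removed that factor, both with randomization. Hu and Yi~\cite{HY} studied acyclic joins.

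A related line of work concerns massively parallel computation, whose algorithms can often be simulated in external memory~\cite{KBS}. In that model the exponent $\rho$ is attained for binary relations~\cite{KST}, and an exponent $\kappa\ge\rho$ for all joins~\cite{FFK}. These algorithms are randomized and lose polylogarithmic factors.

\paragraph{Discussion of previous work.}
Several ingredients of our algorithm have earlier sources. The grid abstraction and the unbalanced cache-oblivious recursion are from Blelloch and Gu~\cite{BG}, who use the imbalance to trade writes for reads. Dividing a join along a grid goes back to Afrati and Ullman~\cite{AU}. Pagh and Silvestri~\cite{PS} already remove a few vertices and two-color the rest on each level of their recursion. They remove the vertices of high degree and color at random, whereas our exceptional values are the leftovers of a rounding procedure. That procedure is the floating-variable method of Beck and Fiala~\cite{BF} and B\'ar\'any and Grinberg~\cite{BaG}. The difficulty caused by dimensions whose neighbors are all fixed also arises in~\cite{KST}, where it is handled for a single scale by the isolated cartesian product theorem. Our analysis must handle all scales together. Finally, the parameter $\kappa$ and the use of vertex covers in Section~\ref{sec:general} are from~\cite{FFK}.

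\section{Sparse $k$-d Grid Computation Structure}\label{sec:grid}

We regard a join with shape $H=(X,\cE)$ as a \emph{sparse $k$-d grid}. The vertices of $H$ are its \emph{dimensions}, the relations $R_e$ are its \emph{arrays}, and their tuples are \emph{entries}. A \emph{cell} assigns a value to every dimension. It is \emph{non-empty} if its projection onto each $e$ is an entry of $R_e$. The grid has \emph{size} $N$ if no array has more than $N$ entries. To \emph{compute} the grid is to emit its non-empty cells. Arrays are stored as lists of their entries.

For example, let $\cE$ consist of all $(k-1)$-subsets of $X$. This is the \emph{Loomis--Whitney join}. If every array is the full set $\{1,\dots,n\}^{k-1}$, it has the access pattern of the dense $k$-d grid in~\cite{BG}. If $k=3$ and each array lists the edges of a graph, its non-empty cells are the triangles.

Suppose that we partition the values of each dimension into \emph{parts}. Choosing one part $P_v$ for every $v$ defines a \emph{subgrid}, with arrays $R_e\cap\prod_{v\in e}P_v$. Each non-empty cell lies in exactly one subgrid. Note that an array of a subgrid depends only on the parts chosen for the dimensions of that array.

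\section{Lower Bounds}\label{sec:lower}

The following bound is known (see~\cite{PS,HY,DST}). We recall its proof, which is the block argument of Hong and Kung~\cite{HK}, because it tells us how many subproblems we can afford.

\begin{theorem}\label{thm:lower}
If $N/M$ is at least a sufficiently large constant, computing a sparse grid of size $N$ takes $\Omega(N^\rho/(M^{\rho-1}B))$ transfers in the worst case. The same holds for subgraph enumeration with $N=E$.
\end{theorem}
\begin{proof}
Take an input with $\Omega(N^\rho)$ results, and divide the execution into phases of $\lfloor M/B\rfloor$ transfers. At most $2M$ entries appear in the cache during a phase, so by Fact~\ref{fact:agm} the phase emits $O(M^\rho)$ results. Hence there are $\Omega((N/M)^\rho)$ phases, and all but the last are complete.
\end{proof}

To match this bound without knowing $M$, we will construct a recursion that has $O((N/s)^\rho)$ subproblems of size about $s$, for all $s$ simultaneously.

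\section{A Matching Upper Bound}\label{sec:upper}

We first show how to cut a sparse grid of any shape. We then give the algorithm for the case that $H$ is a graph, count its subproblems, and derive its cache complexity.

\subsection{Cutting a Sparse Grid}

We begin with a single dimension, in which each value carries a vector of weights. Inequalities between vectors are coordinatewise.

\begin{lemma}\label{lem:halve}
Let $d$ be a constant. Given a list of values $a$ with vectors $w_a\in\mathbb Z_{\ge0}^d$ whose sum $W$ has $O(\log N)$ bits, one scan with linear work partitions the values into sets $P^+$, $P^-$ and $F$ such that
\[
|F|\le d,\qquad \sum_{a\in P^+}w_a\le W/2,\qquad \sum_{a\in P^-}w_a\le W/2 .
\]
\end{lemma}
\begin{proof}
We maintain a partition of the values read so far, together with the integer vector $z=\sum_{P^+}w_a-\sum_{P^-}w_a$. The invariant is that the vectors of $F$ are linearly independent, and that
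\begin{equation}\label{eq:float}
z+\sum_{a\in F}x_aw_a=0\qquad\text{for some }x\in(-1,1)^F .
\end{equation}
Initially all three sets are empty. We add the next value $a$ to $F$ with $x_a=0$. If the vectors of $F$ are still independent, we are done with this value. Otherwise they satisfy a linear dependence $\sum_F\lambda_bw_b=0$, which is unique up to scaling. We move $x$ in the direction $\lambda$ until some coordinate reaches $\pm1$. Every value whose coordinate is now $+1$ goes to $P^+$, and every value whose coordinate is $-1$ goes to $P^-$. This preserves~\eqref{eq:float}. It also removes a value with $\lambda_b\ne0$, so the remaining vectors are independent.

At the end $|F|\le d$ by independence. Moreover,~\eqref{eq:float} gives
\[
\sum_{P^+}w_a+\sum_F\frac{1+x_a}{2}\,w_a=\frac W2=\sum_{P^-}w_a+\sum_F\frac{1-x_a}{2}\,w_a ,
\]
and all terms are nonnegative.

The scan stores only $z$ and the members of $F$ with their vectors. A value leaving $F$ is appended to an output stream with its label. By independence,~\eqref{eq:float} determines $x$, so $x$ can be recomputed in each step by Cramer's rule. Thus all numbers are rationals of $O(\log N)$ bits, and a step takes $O(1)$ work.
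\end{proof}

We apply this lemma to the dimensions one after another. In each step, the weights record how a value contributes to the blocks formed so far.

\begin{lemma}\label{lem:cut}
Fix a shape and an integer $j_v\ge0$ for each dimension $v$. There is a constant $K\ge1$ with the following property. Given sets of values $D_v$ and arrays $R_e\subseteq\prod_{v\in e}D_v$, we can partition each $D_v$ into $2^{j_v}$ possibly empty \emph{bulk parts} and at most $K$ \emph{exceptional parts} of one value each, such that for every $e$ and every choice of bulk parts $P_v$,
\[
\Big|R_e\cap\prod_{v\in e}P_v\Big|\le 2^{-\sum_{v\in e}j_v}\,|R_e| .
\]
This takes $O(1)$ sorts and scans of lists whose length is linear in the input.
\end{lemma}
\begin{proof}
Start with one bulk part $D_v$ in each dimension. A \emph{block} of $R_e$ is its restriction to a choice of current bulk parts. We perform $j_v$ rounds for each dimension $v$, in any fixed order.

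In a round for $v$, we treat each bulk part $P$ of $v$ as follows. The vector $w_a$ of a value $a\in P$ has one coordinate for each pair consisting of an edge $e\ni v$ and a choice of bulk parts for the other dimensions of $e$. This coordinate counts the entries of the corresponding block that have value $a$ in dimension $v$. There are $O(1)$ coordinates. We apply Lemma~\ref{lem:halve}, replace $P$ by $P^+$ and $P^-$, and turn each value of $F$ into an exceptional part.

After the round, each block of an array with $v\in e$ has at most half the entries of the block it came from. The other blocks are unchanged. This proves the inequality. There are $O(1)$ rounds, each creating $O(1)$ exceptional parts.

To implement a round, let each entry carry the labels of the parts containing its values. Sorting the arrays and $D_v$ by dimension $v$ and scanning them together yields the vectors. Sorting the output of Lemma~\ref{lem:halve} by value and scanning again updates the labels.
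\end{proof}

\subsection{The Algorithm}

In the rest of this section $H$ is a simple graph, so all arrays are two-dimensional. A recursive call receives a subgrid $R$, a \emph{height} $h\ge0$, and a set $\Pi\subseteq X$ of \emph{pinned} dimensions, which have been fixed to exceptional values. The other dimensions are \emph{live}. An array is live if both its dimensions are. A live dimension is \emph{coupled} if it belongs to a live array, and \emph{free} otherwise.

The procedure is shown in Figure~\ref{alg}. For a grid of size $N$ we call $\Enum(R,\emptyset,h_0)$ with $h_0=\lceil\log_4N\rceil$. The aim is to shrink all arrays by a factor of four per level. Halving the coupled dimensions does this for the live arrays. The arrays of a free dimension are effectively one-dimensional, so that dimension may need four parts. We give it only as many parts as its length requires.

\begin{figure}[t]
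\hrule\medskip
\noindent$\Enum(R,\Pi,h)$
\begin{enumerate}\itemsep1pt
\item If $h=0$, try all combinations of entries, emit the non-empty cells, and return.
\item For each $v$, let $D_v$ be the set of values that occur in dimension $v$ of \emph{every} array $R_e$ with $v\in e$. If some $D_v$ is empty, return. Let $R'_{uv}=R_{uv}\cap(D_u\times D_v)$ for each edge $uv$.
\item Partition the sets $D_v$:
\begin{itemize}
\item a pinned dimension has the single part $D_v$;
\item a free dimension is divided into $\lceil |D_v|/4^h\rceil$ parts of at most $4^h$ values each;
\item the coupled dimensions are divided by Lemma~\ref{lem:cut}, applied to the live arrays $R'_e$ with all $j_v=1$.
\end{itemize}
\item For each choice of parts $(P_v)_{v\in X}$ in turn, copy out the arrays $R'_{uv}\cap(P_u\times P_v)$ and recurse on them with height $h-1$ and pinned set $\Pi\cup\{v: P_v\text{ is exceptional}\}$.
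\end{enumerate}
\hrule
\caption{The cache-oblivious algorithm for grids whose shape is a graph.}\label{alg}
\end{figure}

Step 2 discards no non-empty cell, and Step 4 passes each one to exactly one child. So every non-empty cell is emitted exactly once. From now on, $K\ge1$ bounds the number of exceptional parts per dimension in all calls, and $R_e$ denotes the array that a call \emph{receives}. Step 2 ensures that
\begin{equation}\label{eq:dom}
|D_v|\le|R_e|\qquad\text{for every }e\ni v .
\end{equation}

\begin{lemma}\label{lem:inv}
In a call of height $h$, each pinned dimension takes at most one value, each live array has at most $4^h$ entries, and every array has at most $4^{h+1}$ entries. A free dimension is divided into at most four parts.
\end{lemma}
\begin{proof}
The claims on values and entries hold at the root. Suppose they hold for a call of height $h\ge1$. By~\eqref{eq:dom}, a free dimension has at most $4^{h+1}$ values and hence at most four parts. Also by~\eqref{eq:dom}, a coupled dimension has at most $4^h$ values. So every part of every dimension has at most $4^h$ values.

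Now consider a child. Its pinned dimensions take at most one value by construction. An array that is live in the child was live in the parent, and both its parts are bulk. By Lemma~\ref{lem:cut} it has at most $4^{h-1}$ entries. Any other array has a pinned dimension. Its entries differ only in the other dimension, so there are at most $4^h$ of them.
\end{proof}

Consequently a call of height $h$ has $O(4^h)$ words of input and $O(1)$ children. Apart from the recursion, it performs $O(1)$ sorts and scans.

\subsection{Counting the Subproblems}

We now bound the number of calls of each height. The next lemma counts the branches of a recursion in which the pinned set only grows, and the branching factor depends on that set.

\begin{lemma}\label{lem:chain}
Fix a finite set $Y$, constants $\Gamma,L\ge1$, and a number $\gamma(\Pi)\ge0$ for each $\Pi\subseteq Y$. Call $\Pi$ \emph{critical} if $\gamma(\Pi)=\Gamma$. Suppose that $\gamma(\Pi)\le\Gamma/2$ for all other sets, and that every chain under inclusion has at most $c\ge1$ critical sets. Define $f(\Pi,0)=1$ and
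\[
f(\Pi,t)=\gamma(\Pi)\,f(\Pi,t-1)+L\sum_{\Pi'\supsetneq\Pi}f(\Pi',t-1).
\]
Then $f(\emptyset,t)=O((t+1)^{c-1}\Gamma^t)$.
\end{lemma}
\begin{proof}
Unrolling the recurrence gives
\[
f(\emptyset,t)=\sum_{\emptyset=\Pi_0\subsetneq\dots\subsetneq\Pi_j}L^j\sum_{t_0+\dots+t_j=t-j}\ \prod_{i=0}^j\gamma(\Pi_i)^{t_i}.
\]
There are $O(1)$ chains. Fix one and divide its inner sum by $\Gamma^t$. Each non-critical index $i$ contributes a factor of at most $2^{-t_i}$, which sums to at most $2$. Once these $t_i$ are fixed, the remaining ones have a prescribed sum, which leaves at most $(t+1)^{c-1}$ choices.
\end{proof}

This lemma alone is not enough. For the 4-cycle, a call with no pinned dimension has $16=4^\rho$ children that pin nothing. So can a call in which two opposite dimensions are pinned and the other two are free. These two states form a chain, and the lemma loses a factor of $t$. The remedy is that an exceptional value takes its entries away from the bulk parts, and a free dimension branches only in proportion to the entries it received. The proof below tracks these entries.

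\begin{lemma}\label{lem:count}
For every $0\le g\le h_0$, the number of calls of height $g$ is $O(4^{\rho(h_0-g)})$.
\end{lemma}
\begin{proof}
Fix $g$, and decompose $H$ into components $C$ as in Fact~\ref{fact:dec}. For each component, and each call $z$ of height $g+t$ with $t\ge0$, we define a number $\varphi_C(z)\ge0$ with three properties.
\begin{enumerate}
\item[(P1)] If $t=0$, then $\varphi_C(z)\ge1$.
\item[(P2)] At the root, $\varphi_C=O(4^{\rho_C(h_0-g)})$.
\item[(P3)] If $t\ge1$ and $z$ has children, the value of $\varphi_C$ at a child depends only on the parts chosen for the dimensions of $C$. Its sum over all choices of these parts is at most $\varphi_C(z)$.
\end{enumerate}
These imply the lemma. Let $\Phi=\prod_C\varphi_C$. The components partition $X$, so a child is specified by an independent choice of parts for each component. By (P3), the sum of $\Phi$ over the children of $z$ is at most $\Phi(z)$. By (P1), the number of calls of height $g$ is then at most the value of $\Phi$ at the root. By (P2), this value is $O(4^{\rho(h_0-g)})$.

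\medskip\noindent\emph{Odd cycles, and stars with at least two edges.}
Let $Y$ be the vertex set of $C$, and let $\Pi\subseteq Y$ be its pinned dimensions. Let $\alpha$ count the live dimensions of $C$ with a live neighbor along an edge of $C$, and let $\beta$ count its other live dimensions. The former are coupled and have two bulk parts each. The latter are coupled or free, and in either case have at most four non-exceptional parts. Thus at most $\gamma(\Pi)=2^\alpha4^\beta$ choices of parts for $C$ pin no new dimension. The total number of choices is at most $L=(K+4)^{|Y|}$. Set $\Gamma=4^{\rho_C}$. We claim that exactly one set has $\gamma(\Pi)=\Gamma$, and that all others have $\gamma(\Pi)\le\Gamma/2$.

For a cycle of odd length $\ell$, we have $\gamma(\emptyset)=2^\ell=\Gamma$. Let $\Pi\ne\emptyset$ and orient the cycle. The successor of each dimension counted by $\beta$ is pinned, so $\beta\le|\Pi|$. Equality would force pinned and live dimensions to alternate around the cycle, which is impossible as $\ell$ is odd. Hence $\alpha+2\beta=\ell-|\Pi|+\beta\le\ell-1$.

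For a star with $\ell\ge2$ edges, we have $\Gamma=4^\ell$. If only the center is pinned, then $\gamma(\Pi)=4^\ell$. If the center and some leaf are pinned, then $\gamma(\Pi)\le4^{\ell-1}$. If the center is live, then $\gamma(\Pi)\le2^{\ell+1}\le4^\ell/2$. This proves the claim.

Define $\varphi_C(z)=f(\Pi,t)$, with $f$ as in Lemma~\ref{lem:chain}. Properties (P1) and (P3) follow from the definition of $f$, and (P2) is that lemma with $c=1$.

\medskip\noindent\emph{Single edges.}
Let $C$ be the edge $e$, so that $\rho_C=1$. Let $p\in\{0,1,2\}$ be the number of its pinned dimensions, and put $r=|R_e|/4^g$. Define
\[
\varphi_C(z)=a_t\,r+b^{(p)}_t,
\]
where
\[
a_t=K\big(1-(3/4)^t\big),\qquad
b^{(0)}_t=K^2(6\cdot4^t-5\cdot3^t),\qquad
b^{(1)}_t=K\,3^t,\qquad
b^{(2)}_t=1 .
\]
Property (P1) is immediate. At the root $r\le4^t$, which gives (P2). The values of $p$ and $r$ in a child depend only on the two parts chosen for $e$.

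Different choices of these two parts receive disjoint subsets of $R_e$. So the first terms of $\varphi_C$, summed over the choices, total at most $a_{t-1}r$. Since $a_t-a_{t-1}=K3^{t-1}/4^t$, it remains to show that the second terms total at most
\[
b^{(p)}_t+K3^{t-1}r/4^t .
\]
There are four cases.
\begin{itemize}
\item If $p=2$, there is one choice, and the total is $1=b^{(2)}_t$.
\item If $p=1$ and the live dimension is coupled, it has two bulk parts and at most $K$ exceptional parts. The total is at most $2K3^{t-1}+K\le K3^t=b^{(1)}_t$.
\item If $p=1$ and the live dimension $v$ is free, then by~\eqref{eq:dom} it has $\lceil|D_v|/4^{g+t}\rceil\le1+r/4^t$ parts. The total is at most $K3^{t-1}(1+r/4^t)\le b^{(1)}_t+K3^{t-1}r/4^t$.
\item If $p=0$, both dimensions are coupled. Four choices pin neither, at most $4K$ pin one, and at most $K^2$ pin both. The total is at most
\[
4b^{(0)}_{t-1}+4K^23^{t-1}+K^2\le4b^{(0)}_{t-1}+5K^23^{t-1}=b^{(0)}_t .
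\]
\end{itemize}
This proves (P3), and with it the lemma.
\end{proof}

\subsection{Cache Complexity}

We state the cost of the recursion in a form that we can reuse in Section~\ref{sec:general}.

\begin{lemma}\label{lem:cost}
Let $b\ge2$, $\sigma>1$ and $c\ge1$ be constants, and let $h_0=\lceil\log_bN\rceil$. Consider a recursion with a root of height $h_0$, in which heights decrease by one down to $0$. Suppose that a call of height $h$ has $O(1)$ children, uses $O(b^h)$ words, and performs $O(1)$ sorts and scans. Suppose also that there are $O((h_0-h+1)^{c-1}b^{\sigma(h_0-h)})$ calls of height $h$. Then the recursion takes $O(N)$ space and $O(N^\sigma\log^{c-1}(2N))$ work. For $N\ge M$, its cache complexity is
\[
O\!\left(\frac{N^\sigma}{M^{\sigma-1}B}\log^{c-1}\frac{2N}{M}\right).
\]
\end{lemma}
\begin{proof}
Allocate all lists on a stack, and write the input of a child on top of the stack just before calling it. A call of height $h$ and all its descendants then work within a contiguous range of at most $c_0b^h$ words, for some constant $c_0$. This gives the space bound. A call of height $h$ does $O((h+1)b^h)$ work itself. Since $\sigma>1$, the sum over all calls is
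\[
O\Big((h_0+1)^{c-1}b^{\sigma h_0}\sum_{h\ge0}(h+1)\,b^{-(\sigma-1)h}\Big)=O\big(N^\sigma\log^{c-1}(2N)\big).
\]

Let $g$ be the largest integer with $c_0b^g\le M/2$. Then $b^g=\Theta(M)$ and $0\le g\le h_0$. A call of height $g$ fits in the cache together with its descendants, and costs $O(M/B)$ transfers in total. A call of height $g+i$ with $i\ge1$ costs $O(i\,b^iM/B)$ transfers, not counting its children. The cache complexity is therefore
\[
O\Big((h_0-g+1)^{c-1}\,b^{\sigma(h_0-g)}\,\frac MB\sum_{i\ge0}(i+1)\,b^{-(\sigma-1)i}\Big).
\]
The series converges and $b^{h_0-g}=\Theta(N/M)$, which gives the claim.
\end{proof}

The convergence of this series is the reason that two-way mergesort suffices, and hence that no tall cache is needed. Lemmas~\ref{lem:inv} and~\ref{lem:count} allow us to take $b=4$, $\sigma=\rho$ and $c=1$, and we obtain our main result.

\begin{theorem}\label{thm:main}
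Let $H$ be a graph without isolated vertices and with $\rho>1$. A deterministic cache-oblivious algorithm computes any sparse grid of shape $H$ and size $N\ge M$ with cache complexity
\[
O\!\left(\frac{N^\rho}{M^{\rho-1}B}\right),
\]
using $O(N^\rho)$ work and $O(N)$ space.
\end{theorem}

The cache complexity is optimal by Theorem~\ref{thm:lower}, and the work is optimal in the worst case by Fact~\ref{fact:agm}. The condition $\rho>1$ excludes only a single edge, for which one scan suffices.

\section{Subgraph Enumeration and Joins}\label{sec:apps}

Theorem~\ref{thm:main} already covers joins of binary relations. In this section we apply it to subgraph enumeration, and then extend the framework to arrays of higher dimension.

\subsection{Triangles and General Patterns}

Given a graph with $E$ edges, let every array list both orientations of every edge. The grid has size $2E$, and its non-empty cells are the homomorphisms from $H$ to the graph. We report a cell only if its $k$ values are distinct and it is lexicographically smallest among its images under the automorphisms of $H$. This test takes constant work and selects one cell for each copy of $H$.

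\begin{corollary}\label{cor:subgraph}
For every fixed pattern without isolated vertices, a deterministic cache-oblivious algorithm enumerates its copies in a graph with $E\ge M$ edges using $O(E^\rho)$ work, $O(E)$ space and optimal cache complexity $O(E^\rho/(M^{\rho-1}B))$. In particular, triangles take $O(E^{3/2}/(\sqrt MB))$ transfers.
\end{corollary}

\subsection{Joins of Arbitrary Arity}\label{sec:general}

Let $H$ now be any hypergraph. For a set $S\subseteq X$ of live dimensions, the \emph{trace} of an edge $e$ is $e\cap S$. For each nonempty trace that is maximal under inclusion, fix one edge with that trace and call it a \emph{leader} for $S$. Let $\tau(S)$ be the minimum of $\sum_{v\in S}x_v$ over all $x\ge0$ that satisfy $\sum_{v\in e\cap S}x_v\ge1$ for every leader $e$. The \emph{reduced quasi vertex-cover number} of Frisk, Fan and Koutris~\cite{FFK} is
\[
\kappa=\max_{S\subseteq X}\tau(S).
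\]
Let $c(H)\le k$ be the largest number of sets in a chain whose members all have $\tau(S)=\kappa$. Fix an optimal rational solution $x^S$ for each $S$, and an integer $q\ge1$ such that all numbers $qx^S_v$ are integers. Put $b=2^q$.

We modify Figure~\ref{alg} as follows, starting from height $\lceil\log_bN\rceil$. Let $S=X\setminus\Pi$. Before Step 2, for each edge $e$ that has a nonempty trace and is not a leader, we pick a leader $e'$ whose trace contains that of $e$. We delete the entries of $R_e$ that agree with no entry of $R_{e'}$ on $e\cap S$. This semijoin takes $O(1)$ sorts and scans and loses no non-empty cell. In Step 3, we apply Lemma~\ref{lem:cut} to the arrays of the leaders, with $j_v=qx^S_v$ for live dimensions and $j_v=0$ for pinned ones. The other steps are the same, with each array restricted in all its dimensions.

\begin{theorem}\label{thm:general}
If $\kappa>1$, a deterministic cache-oblivious algorithm computes any sparse grid of shape $H$ and size $N\ge M$ in $O(N)$ space with cache complexity
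\[
O\!\left(\frac{N^\kappa}{M^{\kappa-1}B}\log^{c(H)-1}\frac{2N}{M}\right).
\]
\end{theorem}
\begin{proof}
As before, each non-empty cell reaches exactly one call of height $0$. Consider a call of height $h$ with $p$ pinned dimensions. We claim that its leaders have at most $b^{h+p}$ entries each, and that all its arrays have at most $b^{h+p+1}$. This holds at the root.

Suppose it holds for some call. Pinned dimensions take at most one value, so an entry is determined by its values on the trace. After the semijoins, every array therefore has at most $b^{h+p}$ entries. A child that pins a new dimension has height $h-1$ and at least $p+1$ pinned dimensions, so it satisfies the claim. A child that pins no new dimension has the same leaders as its parent. By Lemma~\ref{lem:cut}, each leader $e$ shrinks by a factor of at least $2^{q\sum_{v\in e\cap S}x^S_v}\ge b$. So this child satisfies the claim too. As $p\le k$, a call of height $h$ has size $O(b^h)$.

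A call has $O(1)$ children, and at most $\gamma(\Pi)=2^{q\tau(S)}$ of them pin no new dimension. Each $q\tau(S)$ is an integer, so $\gamma(\Pi)$ either equals $\Gamma=b^\kappa$ or is at most $\Gamma/2$. By Lemma~\ref{lem:chain}, there are $O((t+1)^{c(H)-1}b^{\kappa t})$ calls at depth $t$. Lemma~\ref{lem:cost} with $\sigma=\kappa$ completes the proof.
\end{proof}

It is shown in~\cite{FFK} that $\kappa=\rho$ for acyclic joins. For these, Theorem~\ref{thm:general} is within the stated logarithmic factor of Theorem~\ref{thm:lower}.

\subsection{Loomis--Whitney Joins}

Let the edges be all $(k-1)$-subsets of $X$, where $k\ge3$. For $S=X$ every edge is a leader. Adding the $k$ constraints gives $\tau(X)\ge k/(k-1)$, and $x_v=1/(k-1)$ attains this value. The same calculation gives $\rho=k/(k-1)$. Any proper subset $S$ is contained in an edge, so it has at most one leader and $\tau(S)\le1$. Hence $\kappa=\rho$ and $c(H)=1$, and the logarithmic factor disappears.

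\begin{corollary}\label{cor:lw}
A deterministic cache-oblivious algorithm evaluates the Loomis--Whitney join of $k$ relations of size $N\ge M$ using $O(N^{k/(k-1)})$ work, $O(N)$ space and optimal cache complexity
\[
O\!\left(\frac{N^{k/(k-1)}}{M^{1/(k-1)}B}\right).
\]
\end{corollary}

For full arrays we have $N=n^{k-1}$, and this becomes the bound $\Theta(n^k/(M^{1/(k-1)}B))$ for dense $k$-d grids~\cite{HK,BG}.

\section{Conclusions and Future Work}

We have shown that neither randomness nor knowledge of the cache is needed to enumerate a fixed pattern with optimal cache complexity. The algorithm treats the input as a sparse grid, cuts it evenly after setting aside a few values, and adapts the rate of cutting to the dimensions that remain live. Several questions are left open.
\begin{enumerate}
\item Theorem~\ref{thm:general} has a logarithmic factor when $c(H)>1$. For graphs, Lemma~\ref{lem:count} avoids it by using disjoint stars and odd cycles. Can it also be avoided for all acyclic joins, where the edges of an optimal cover may overlap?
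\item Our bounds depend on the size of the largest array. Is there a cache-oblivious algorithm that is optimal for every combination of array sizes?
\item Our algorithm copies each subgrid, so its bounds on reads and writes are the same. How many writes are necessary when they cost more than reads, as in the asymmetric setting of~\cite{BG}?
\end{enumerate}

\end{document}
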